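\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\up}[1]{\nearrow_{#1}}

\begin{document}
\title[Stable Shellability]{Stable Shellability of Cohen-Macaulay Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simplicial complex is homotopy Cohen-Macaulay if and only if it is a retract of a pure shellable complex. We characterize the complexes that can be extended by shelling moves to a shellable complex, or equivalently to a skeleton of a simplex. This settles the existence problem for the shelling extenders of Doolittle, Goeckner and Lazar. Over any field, we show that a Stanley-Reisner ring is Cohen-Macaulay if and only if it becomes a shellable module after a shellable direct summand is added. The number of new vertices needed in the first two results has no computable bound.
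\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that Cohen-Macaulayness is the stable form of shellability. Throughout, $k$ is a field, CM abbreviates Cohen-Macaulay, and shellable complexes are pure. There are classical implications
\[
\text{shellable}\ \Rightarrow\ \text{constructible}\ \Rightarrow\ \text{homotopy CM}\ \Rightarrow\ \text{CM over }k,
\]
none of which can be reversed \cite{Bj95}. Dao, Doolittle and Lyle \cite{DDL} study the gap by removing facets. They show that each CM complex arises by shelling moves from a minimal CM complex, and that many well-known nonshellable complexes are minimal. We study the gap by adding facets.

Call a simplicial map \emph{nondegenerate} if it is injective on each face. Call a subcomplex $\Delta\subseteq\Gamma$ a \emph{retract} of $\Gamma$ if some nondegenerate map $\Gamma\to\Delta$ restricts to the identity on $\Delta$.

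\begin{theorem}\label{intro1}
A complex is homotopy CM if and only if it is a retract of a shellable complex. $($Theorem \ref{retract}$)$
\end{theorem}

So Quillen's homotopy CM property \cite{Qu78} has a purely combinatorial definition, and it is related to shellability as projective modules are related to free ones. Any property of shellable complexes that is inherited by retracts holds for all homotopy CM complexes. Our other results are as follows.

\begin{theorem}\label{intro2}
Let $\Delta$ be a complex of dimension $d-1\ge0$.
\begin{enumerate}
\item[$(1)$] Some shellable complex of dimension $d-1$ is shelled over $\Delta$ if and only if $\lk_\Delta(\sigma)$ is $(d-|\sigma|-3)$-connected for every face $\sigma$. In that case a skeleton of a simplex is shelled over $\Delta$. $($Theorem \ref{extend}$)$
\item[$(2)$] $\Delta$ is CM over $k$ if and only if there is a module $N$ such that $N$ and $k[\Delta]\oplus N$ are both $d$-shellable modules. $($Corollary \ref{stablyclean}$)$
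\item[$(3)$] The number of new vertices needed in Theorem \ref{intro1} or in $(1)$ is not bounded by any computable function of the number of vertices of $\Delta$. $($Corollary \ref{undecidable}$)$
\end{enumerate}
\end{theorem}

The closest earlier work is that of Doolittle, Goeckner and Lazar \cite{DGL}. They showed that $\Delta$ lies in a complex $\Gamma$ of the same dimension, with $\Gamma$ and the pair $(\Gamma,\Delta)$ both CM, exactly when $\depth k[\Delta]\ge d-1$. They asked whether both can be made shellable when this inequality holds over every field. By (1) the answer is no, but it becomes yes when depth is replaced by its homotopical analogue.

Part (1) is also related to Simon's conjecture \cite{Si94}, that a shelling can always be continued to the full skeleton on the same vertices. Bolognini and Sentinelli \cite{BS26} disproved the conjecture, and Oh \cite{Oh26} showed that shellings can be completed with a few extra vertices. We identify all complexes, shellable or not, that can be completed with extra vertices. In Theorem \ref{intro1} and in parts (1) and (2), the work lies in constructing the shellable object; the converse implications are elementary.

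Section \ref{sec2} fixes notation and collects the tools we need. Section \ref{main} treats retracts and extensions of complexes, and Section \ref{modules} treats modules. In Section \ref{examples} we apply the results to minimal CM complexes and prove the statement on computability.

\section{Background and Notation}\label{sec2}

All complexes are finite. We distinguish the \emph{void} complex, which has no faces, from $\{\varnothing\}$. We write $V(\Gamma)$ for the vertex set of $\Gamma$, and $\langle F\rangle$ for the complex of subsets of $F$. A complex has \emph{rank at most $d$} if its faces have at most $d$ vertices. We set
\[
[R,F]=\{\sigma : R\subseteq\sigma\subseteq F\},\qquad \Sigma_d(U)=\{\sigma\subseteq U : |\sigma|\le d\}.
\]
For families $X,Y$ of sets on disjoint ground sets, $X\star Y=\{\sigma\cup\tau:\sigma\in X,\ \tau\in Y\}$. A space is $(-1)$-connected if it is nonempty, and every space is $j$-connected for $j\le-2$.

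\begin{defn}
A nonvoid complex $\Delta$ of rank at most $d$ is \textbf{homotopy CM of rank $d$} if $\lk_\Delta(\sigma)$ is $(d-|\sigma|-2)$-connected for every $\sigma\in\Delta$, including $\sigma=\varnothing$.
\end{defn}

Such a complex is pure of dimension $d-1$, and $\lk_\Delta(\sigma)$ is homotopy CM of rank $d-|\sigma|$. It will be convenient to define shellability for arbitrary families of sets.

\begin{defn}
A partition $X=X_1\sqcup\dots\sqcup X_m$ of a family of sets is \textbf{ordered} if no member of $X_j$ is contained in a member of $X_i$ for $i<j$. We say $X$ is \textbf{$d$-shellable} if it has an ordered partition into $m\ge0$ intervals $[R_i,F_i]$ with $|F_i|=d$. For complexes $B\subseteq\Gamma$ of rank at most $d$, we say $\Gamma$ is \textbf{shelled over} $B$, and write $B\up{d}\Gamma$, if $\Gamma\setminus B$ is $d$-shellable.
\end{defn}

Adding the intervals to $B$ one at a time attaches each facet $F_i$ along the ridges $F_i\setminus\{v\}$ with $v\in R_i$. For pure complexes these are the shelling moves of \cite{DDL}. A nonvoid complex is $d$-shellable exactly when it is shellable of dimension $d-1$ in the usual sense. The void complex is $d$-shellable for every $d$.

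\begin{lemma}\label{basic}
\
\begin{enumerate}
\item[$(1)$] A family with an ordered partition into $d$-shellable parts is $d$-shellable. In particular, $\up{d}$ is transitive.
\item[$(2)$] If $X$ is $d$-shellable and $Y$ is $e$-shellable, then $X\star Y$ is $(d+e)$-shellable.
\item[$(3)$] If $\Gamma$ is a $d$-shellable complex and $0\le e\le d$, then $\{\sigma\in\Gamma:|\sigma|\le e\}$ is $e$-shellable. In particular, $\Sigma_e(U)$ is $e$-shellable when $|U|\ge e$.
\item[$(4)$] Suppose $B\up{d}\Gamma$ and $\sigma\in B$. Then $\lk_B(\sigma)$ is $(d-|\sigma|-3)$-connected if and only if $\lk_\Gamma(\sigma)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), concatenate the partitions. For (2), order the joins of intervals lexicographically. Part (3) is contained in \cite[Theorem 2.9]{BW96}.

For (4), let $e=d-|\sigma|$; we may assume $e\ge2$. The intervals $[R_i\setminus\sigma,F_i\setminus\sigma]$ with $\sigma\subseteq F_i$ show that $\lk_B(\sigma)\up{e}\lk_\Gamma(\sigma)$. An interval $[R,F]$ added to a nonvoid complex has $R\ne\varnothing$. If $R\ne F$, then $\langle F\rangle$ is attached along a cone, so the homotopy type does not change. If $R=F$, an $(e-1)$-cell is attached, which does not affect $(e-3)$-connectivity.
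\end{proof}

\begin{defn}
A complex $B$ of rank at most $d$ is \textbf{$d$-completable} if $B\up{d}\Sigma_d(U)$ for some finite set $U\supseteq V(B)$ with $|U|\ge d$.
\end{defn}

For $w\notin U$ we have $\Sigma_d(U\cup\{w\})\setminus\Sigma_d(U)=\{\{w\}\}\star\Sigma_{d-1}(U)$. So if $B$ is $d$-completable, then $B\up{d}\Sigma_d(U)$ for \emph{every} sufficiently large set $U\supseteq V(B)$. The next lemma is a weak form of the result of Oh \cite{Oh26}; we include a proof.

\begin{lemma}\label{complete}
Let $d\ge1$. A complex $B$ that is $d$-shellable or $(d-1)$-shellable is $d$-completable.
\end{lemma}

\begin{proof}
The void complex is covered by Lemma \ref{basic}(3), so let $B$ be nonvoid. If $B$ is $(d-1)$-shellable, then a cone over $B$ is $d$-shellable and is shelled over $B$. Hence we may assume $B$ is $d$-shellable.

Take a set $W=\{w_1,\dots,w_d\}$ of new vertices, and let $B_i$ consist of the faces of $B\star\langle\{w_1,\dots,w_i\}\rangle$ with at most $d$ vertices. Then
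\[
B_{i+1}\setminus B_i=\{\{w_{i+1}\}\}\star\{\sigma\in B_i:|\sigma|\le d-1\}.
\]
By Lemma \ref{basic} and induction, each $B_i$ is $d$-shellable and is shelled over $B$. Now run through the nonfaces $\rho\subseteq V(B)$ of $B$ with $|\rho|\le d$, in order of increasing size. For each one, add the $d$-shellable family $\{\rho\}\star\Sigma_{d-|\rho|}(W)$. This takes $B_d$ to $\Sigma_d(V(B)\cup W)$.
\end{proof}

Let $A$ be a nonvoid subcomplex of $\Gamma$. The \emph{relative derived subdivision} $\sd(\Gamma,A)$ is obtained by stellar subdivision at each $\eta\in\Gamma\setminus A$, with a new vertex $b_\eta$, in order of decreasing size. Its faces are the sets
\begin{equation}\label{derived}
\alpha\cup\{b_{\eta_1},\dots,b_{\eta_j}\},\qquad \alpha\in A,\quad \eta_i\in\Gamma\setminus A,\quad \alpha\subsetneq\eta_1\subsetneq\dots\subsetneq\eta_j,\quad j\ge0.
\end{equation}
In particular, $A$ is an induced subcomplex of $\sd(\Gamma,A)$. Finally, we recall the relative simplicial approximation theorem.

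\begin{theorem}[Zeeman \cite{Ze64}]\label{zeeman}
Let $A\subseteq\Gamma$, and let $f\colon A\to\Delta$ be a simplicial map that extends to a continuous map $|\Gamma|\to|\Delta|$. Then $f$ extends to a simplicial map $\Gamma'\to\Delta$, where $\Gamma'$ is obtained from $\Gamma$ by finitely many stellar subdivisions at faces not in $A$.
\end{theorem}

\section{Main Results}\label{main}

Theorem \ref{zeeman} readily gives maps from shellable complexes to $\Delta$, but these maps collapse some faces. We will remove the collapsed faces while preserving several shellings at once. The tool is a version of stellar subdivision in which the new vertex is replaced by a larger complex.

\begin{defn}\label{conesystem}
A \textbf{cone system} on a nonvoid complex $L$ is a complex $D$ containing $L$ as an induced subcomplex, together with a partition $D\setminus L=\bigsqcup_{\lambda\in L}D^\circ_\lambda$, such that:
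\begin{enumerate}
\item[(a)] for each $\lambda\in L$, the family $D_\lambda=\langle\lambda\rangle\cup\bigcup_{\mu\subseteq\lambda}D^\circ_\mu$ is a complex;
\item[(b)] for all $\rho\subseteq\lambda\in L$, both of the families
\[
P_{\rho,\lambda}=\bigcup_{\mu\in[\rho,\lambda]}D^\circ_\mu\qquad\text{and}\qquad Q_{\rho,\lambda}=P_{\rho,\lambda}\cup[\rho,\lambda]
\]
are $(|\lambda|+1)$-shellable.
\end{enumerate}
\end{defn}

The cone over $L$ with apex $z$ is an example, with $D^\circ_\lambda=\{\lambda\cup\{z\}\}$. For this example the following lemma is the familiar fact that stellar subdivision preserves shellability (see \cite{PB80}).

\begin{lemma}\label{replace}
Let $\tau$ be a nonempty face of $\Gamma$. Let $D$ be a cone system on $L=\lk_\Gamma(\tau)$ with $V(D)\cap V(\Gamma)=V(L)$, and form the complex
\[
\Gamma'=\{\sigma\in\Gamma:\tau\not\subseteq\sigma\}\ \cup\ \{\tau'\cup\delta:\tau'\subsetneq\tau,\ \delta\in D\setminus L\}.
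\]
If $B\up{d}\Gamma$ and $\tau\notin B$, then $B\up{d}\Gamma'$.
\end{lemma}

\begin{proof}
Call the faces in the first set old and those in the second set new. Each new face has a vertex outside $\Gamma$, because $L$ is induced in $D$. Define $\kappa\colon\Gamma'\to\Gamma$ by $\kappa(\sigma)=\sigma$ for old faces, and $\kappa(\tau'\cup\delta)=\tau\cup\mu$ for $\delta\in D^\circ_\mu$. By (a), $\kappa$ preserves inclusions. Since $\tau\notin B$, we have $\kappa^{-1}(B)=B$. So an ordered partition of $\Gamma\setminus B$ pulls back to an ordered partition of $\Gamma'\setminus B$. It therefore suffices to prove that $\kappa^{-1}([R,F])$ is $d$-shellable whenever $R\subseteq F\in\Gamma$ and $|F|=d$.

If $\tau\not\subseteq F$, this preimage is $[R,F]$. Otherwise set $\lambda=F\setminus\tau$, $\rho=R\setminus\tau$ and $\alpha=R\cap\tau$. Let
\[
T_0=\{\tau'\subsetneq\tau:\alpha\not\subseteq\tau'\},\qquad T_1=\{\tau'\subsetneq\tau:\alpha\subseteq\tau'\}.
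\]
The old faces in the preimage form $T_1\star[\rho,\lambda]$, and the new ones form $(T_0\cup T_1)\star P_{\rho,\lambda}$. Thus we have an ordered partition
\[
\kappa^{-1}([R,F])=(T_0\star P_{\rho,\lambda})\sqcup(T_1\star Q_{\rho,\lambda}).
\]
List the vertices of $\tau$ as $t_1,\dots,t_s$, beginning with those of $\alpha$. The intervals $[\{t_1,\dots,t_{i-1}\},\tau\setminus\{t_i\}]$ form an ordered partition of the proper subsets of $\tau$. The first $|\alpha|$ of them make up $T_0$ and the others make up $T_1$. Hence $T_0$ and $T_1$ are $(s-1)$-shellable. As $(s-1)+(|\lambda|+1)=d$, the claim follows from (b) and Lemma \ref{basic}.
\end{proof}

The next proposition is the heart of the paper. Its proof adapts the ``bad simplex'' argument from homological stability (see \cite{GRW18,HV17}), which makes maps into homotopy CM complexes nondegenerate. Cone systems allow us to carry shellings through that argument.

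\begin{prop}\label{absorb}
Let $e\ge1$, and let $\Delta$ be homotopy CM of rank $d\ge e$. Let $A$ be a nonvoid complex of rank at most $e$, and let $f\colon A\to\Delta$ be nondegenerate. Then there is an $e$-shellable complex $\Gamma$ such that:
\begin{enumerate}
\item[$(1)$] $A$ is an induced subcomplex of $\Gamma$;
\item[$(2)$] $B\up{e}\Gamma$ for every $e$-completable subcomplex $B\subseteq A$;
\item[$(3)$] $f$ extends to a nondegenerate map $\Gamma\to\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $e$. The shellability of $\Gamma$ is the case of (2) in which $B$ is void.

\emph{Step 1: a possibly degenerate extension.} Since $A$ has finitely many subcomplexes, $\Sigma_e(U)$ satisfies (2) for a large enough set $U\supseteq V(A)$. Let $\Gamma=\sd(\Sigma_e(U),A)$. As $\dim\Gamma=e-1$ and $\Delta$ is $(e-2)$-connected, $f$ extends continuously to $|\Gamma|$. By Theorem \ref{zeeman}, after further stellar subdivisions at faces not in $A$, it extends to a simplicial map $g\colon\Gamma\to\Delta$. This $\Gamma$ satisfies (1), and it satisfies (2) by Lemma \ref{replace}.

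\emph{Step 2: bad faces.} Call a nonempty face $\tau\in\Gamma$ \emph{bad} if each of its vertices has the same image under $g$ as some other vertex of $\tau$. If there are no bad faces, then $g$ is nondegenerate and we are done. This is always so when $e=1$. Otherwise let $\tau$ be a bad face that is maximal under inclusion. Note that $\tau\notin A$, since $f$ is nondegenerate. Set
\[
L=\lk_\Gamma(\tau),\qquad \Delta'=\lk_\Delta(g(\tau)).
\]
No vertex $u$ of $L$ has $g(u)\in g(\tau)$, since $\tau\cup\{u\}$ would be bad. No edge $\{u,u'\}$ of $L$ has $g(u)=g(u')$, since $\tau\cup\{u,u'\}$ would be bad. So $g$ restricts to a nondegenerate map $L\to\Delta'$. Moreover $|\tau|\ge2$ and $|g(\tau)|\le|\tau|-1$. Every $\lambda\in L$ has $|\lambda|\le e-|\tau|$, and therefore
\begin{equation}\label{ranks}
|\lambda|+1\le e-1\qquad\text{and}\qquad|\lambda|+1\le d-|g(\tau)|.
\end{equation}
Here $d-|g(\tau)|$ is the rank of the homotopy CM complex $\Delta'$.

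\emph{Step 3: a cone system over $\Delta'$.} We construct a cone system $D$ on $L$ and a nondegenerate map $D\to\Delta'$ extending $g|_L$. We treat the faces $\lambda\in L$ one at a time, in order of increasing size. When we reach $\lambda$, we already have the complex
\[
A_\lambda=\langle\lambda\rangle\cup\bigcup_{\mu\subsetneq\lambda}D_\mu,
\]
of rank at most $|\lambda|$, and a nondegenerate map $A_\lambda\to\Delta'$. For $\rho=\{v_1,\dots,v_m\}\subseteq\lambda$, consider its subcomplexes
\[
H_\rho=\bigcup_{i=1}^mD_{\lambda\setminus\{v_i\}},\qquad H'_\rho=H_\rho\cup\langle\lambda\rangle,
\]
where $H_\varnothing$ is void. Put $\rho_i=\{v_1,\dots,v_{i-1}\}$. The faces of $D_{\lambda\setminus\{v_i\}}$ that lie in no $D_{\lambda\setminus\{v_j\}}$ with $j<i$ are exactly the members of $Q_{\rho_i,\lambda\setminus\{v_i\}}$. So we have ordered partitions
\[
H_\rho=\bigsqcup_{i=1}^mQ_{\rho_i,\lambda\setminus\{v_i\}},\qquad H'_\rho=H_\rho\sqcup[\rho,\lambda].
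\]
Condition (b) for the faces $\lambda\setminus\{v_i\}$ shows that $H_\rho$ and $H'_\rho$ are $|\lambda|$-shellable. By Lemma \ref{complete}, they are $(|\lambda|+1)$-completable.

By \eqref{ranks}, the induction hypothesis applies to $A_\lambda\to\Delta'$, with $|\lambda|+1$ in place of $e$. Let $D_\lambda$ be the resulting complex, with its additional vertices chosen different from all vertices used so far. Put $D^\circ_\lambda=D_\lambda\setminus A_\lambda$. Since $A_\lambda$ is induced in $D_\lambda$, each member of $D^\circ_\lambda$ contains one of these additional vertices. Hence the families $D^\circ_\lambda$ are pairwise disjoint, and $L$ is induced in $D=\bigcup_\lambda D_\lambda$. Condition (a) holds by construction. Condition (b) holds by (2), because
\[
Q_{\rho,\lambda}=D_\lambda\setminus H_\rho\qquad\text{and}\qquad P_{\rho,\lambda}=D_\lambda\setminus H'_\rho.
\]

\emph{Step 4: removing $\tau$.} Form $\Gamma'$ as in Lemma \ref{replace}. Since $\tau\notin A$, it still satisfies (1) and (2). The map $g$ and the map $D\to\Delta'$ combine to a simplicial map $\Gamma'\to\Delta$ extending $f$. In a new face $\tau'\cup\delta$, the nonempty set $\delta$ maps injectively to a set disjoint from $g(\tau)$. So no new face is bad, and $\Gamma'$ has fewer bad faces than $\Gamma$. Repeating Steps 2--4 finitely many times gives (3).
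\end{proof}

We first use Proposition \ref{absorb}, one dimension down, to decide which complexes are completable.

\begin{theorem}\label{extend}
Let $d\ge1$, and let $\Delta$ be a nonvoid complex of rank at most $d$. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $\lk_\Delta(\sigma)$ is $(d-|\sigma|-3)$-connected for every $\sigma\in\Delta$.
\item[$(2)$] $\Delta\up{d}\Gamma$ for some $d$-shellable complex $\Gamma$.
\item[$(3)$] $\Delta$ is $d$-completable.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemmas \ref{basic} and \ref{complete}. Shellable complexes are homotopy CM, so (2) implies (1) by Lemma \ref{basic}(4). We prove that (1) implies (2) by induction on $d$. The case $d=1$ is trivial, so let $d\ge2$.

Let $K=\{\sigma\in\Delta:|\sigma|\le d-1\}$. For $\sigma\in K$, the complex $\lk_K(\sigma)$ is the $(d-|\sigma|-2)$-skeleton of $\lk_\Delta(\sigma)$. So (1) says that $K$ is homotopy CM of rank $d-1$. By induction, $K$ is $(d-1)$-completable. Apply Proposition \ref{absorb} to the identity map of $K$. We obtain a $(d-1)$-shellable complex $T$ containing $K$ as an induced subcomplex, with $K\up{d-1}T$ and a nondegenerate retraction $T\to K$. Our next aim is a complex $Z$ that is shelled, in rank $d$, over both $K$ and $T$.

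Let $T'$ be a second copy of $T$, sharing with $T$ exactly the subcomplex $K$, and let $r'\colon T'\to K$ be its retraction. The complex $C=T\cup T'$ is $(d-1)$-shellable, as the ordered partition $C=T'\sqcup(T\setminus K)$ shows. By Lemma \ref{complete}, some $\Sigma_d(U)$ is shelled over both $T'$ and $C$. Put
\[
Y_1=\sd(\Sigma_d(U),C),\qquad Y=\sd(Y_1,C).
\]
By Lemma \ref{replace}, $T'\up{d}Y$ and $C\up{d}Y$. Both $T'$ and $C$ are induced in $Y$.

Define $q$ on $V(Y)$ to be $r'$ on $V(T')$ and the identity elsewhere. It is injective on each face of $C$, and hence on each face of $Y$. We claim that
\begin{equation}\label{reflect}
\sigma,\sigma'\in Y\setminus T'\ \text{ and }\ q(\sigma)\subseteq q(\sigma')\quad\Longrightarrow\quad\sigma\subseteq\sigma'.
\end{equation}
The hypothesis implies that every vertex of $\sigma$ outside $V(T')$ belongs to $\sigma'$. Suppose first that $\sigma$ has a vertex outside $V(C)$. This vertex is $b_\eta$ for some $\eta\in Y_1\setminus C$, and it lies in $\sigma'$ too. By \eqref{derived}, both $\sigma\cap V(C)$ and $\sigma'\cap V(C)$ are contained in $\eta\cap V(C)$. The last set is a face of $C$, since $C$ is induced in $Y_1$, so $q$ is injective on it. Hence $\sigma\subseteq\sigma'$. In the remaining case $\sigma\in T\setminus K$, so $\sigma$ and $\sigma'$ share a vertex of $V(T)\setminus V(K)$. Then the face $\sigma'\cap V(C)$ of $C$ lies in $T$. Thus $q$ fixes both $\sigma$ and $\sigma'$, and \eqref{reflect} is proved.

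Let $Z=q(Y)$. Then $T\subseteq Z$, the subcomplex $K$ is induced in $Z$, and
\[
Z\setminus K=q(Y\setminus T'),\qquad Z\setminus T=q(Y\setminus C).
\]
The map $q$ takes each interval of $Y$ isomorphically onto an interval, and preserves cardinalities. By \eqref{reflect}, it takes ordered partitions of $Y\setminus T'$ and $Y\setminus C$ to ordered partitions. Therefore $Z\setminus K$ and $Z\setminus T$ are $d$-shellable.

Finally, let $\widehat T$ be the cone over $T$ with a new apex $z$, and set $\Gamma=\Delta\cup Z\cup\widehat T$. Since $V(\Delta)=V(K)$, we have $\Delta\cap Z=K$. This gives two ordered partitions:
\[
\Gamma\setminus\Delta=(Z\setminus K)\sqcup\bigl(\{\{z\}\}\star T\bigr),\qquad
\Gamma=\widehat T\sqcup(Z\setminus T)\sqcup(\Delta\setminus K).
\]
All five parts are $d$-shellable; for the last one, use the intervals $[F,F]$. So $\Gamma$ is $d$-shellable and $\Delta\up{d}\Gamma$.
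\end{proof}

We can now prove Theorem \ref{intro1} in a stronger form.

\begin{theorem}\label{retract}
For a nonvoid complex $\Delta$ and $d\ge1$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\Delta$ is homotopy CM of rank $d$.
\item[$(2)$] $\Delta$ is a retract of a $d$-shellable complex.
\item[$(3)$] $\Delta$ is a retract of a $d$-shellable complex that is shelled over $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Theorem \ref{extend}, $\Delta$ is $d$-completable. Proposition \ref{absorb}, applied with $e=d$ to the identity map of $\Delta$, then gives (3). Clearly (3) implies (2).

Assume (2), with a nondegenerate retraction $r\colon\Gamma\to\Delta$, and let $\sigma\in\Delta$. If $\lambda\in\lk_\Gamma(\sigma)$, then $r$ is injective on $\sigma\cup\lambda$ and fixes $\sigma$, so $r(\lambda)\in\lk_\Delta(\sigma)$. Thus $\lk_\Delta(\sigma)$ is a retract of the $(d-|\sigma|-2)$-connected complex $\lk_\Gamma(\sigma)$, and (1) follows.
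\end{proof}

\begin{remark}
The retraction defines a ring map $k[\Delta]\to k[\Gamma]$ by $x_v\mapsto\sum_{r(u)=v}x_u$, which splits the natural surjection. So the face ring of a homotopy CM complex is an algebra retract of the face ring of a shellable complex of the same dimension. If $\Delta$ is balanced, then so is $\Gamma$, since a coloring pulls back along $r$. We do not know whether $\Gamma$ can always be chosen vertex decomposable.
\end{remark}

\section{Building Shellable Modules From CM Ones}\label{modules}

Theorem \ref{retract} cannot extend to all complexes that are CM over $k$, since they need not be homotopy CM. In this section we show that its analogue for modules does.

Let $S=k[x_1,\dots,x_n]$. All modules are $\mathbb Z^n$-graded. For $F\subseteq[n]$, put $k[F]=S/(x_i:i\notin F)$.

\begin{defn}
A module is \textbf{$t$-filtered} if it has a finite filtration whose quotients have the form $k[F](-a)$, with $|F|\ge t$ and $a\in\mathbb Z^n$. It is \textbf{$d$-shellable} if it has a finite filtration whose quotients have the form $x^Rk[F]$, with $R\subseteq F$ and $|F|=d$.
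\end{defn}

By a theorem of Dress \cite{Dr93}, a complex $\Delta$ is $d$-shellable if and only if the module $k[\Delta]$ is. The next result is close in spirit to the classifications of resolving subcategories in \cite{AHPST,DT15}. Its proof uses the method of Eklof and Trlifaj \cite{ET01} for making $\Ext$ vanish.

\begin{theorem}\label{stable}
Let $M$ be a finitely generated module and $0\le t\le n$. Then $\depth M\ge t$ if and only if there is a module $N$ such that $N$ and $M\oplus N$ are both $t$-filtered.
\end{theorem}

We need one lemma.

\begin{lemma}\label{extvanish}
Let $B$ be a module, not necessarily finitely generated, with $\Ext^1_S(k[F],B)=0$ whenever $|F|\ge t$. Then $\Ext^1_S(M,B)=0$ for every finitely generated $M$ with $\depth M\ge t$.
\end{lemma}

\begin{proof}
If $|F|\ge t$, then the ideal $(x_i:i\notin F)$ is $t$-filtered, as one sees by adding its generators one at a time. Dimension shifting and induction on $j$ now give $\Ext_S^j(k[F],B)=0$ for all $j\ge1$ and $|F|\ge t$.

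Let $q\le n-t$. We claim that $\Tor^S_p(X,B)=0$ for all $p<q$ and all finitely generated $X$ of codimension at least $q$. Using a prime filtration, we may assume $X=S/(y_1,\dots,y_h)$, where the $y_i$ are distinct variables and $h\ge q$. If $h=q$, self-duality of the Koszul complex gives $\Tor^S_p(X,B)\cong\Ext_S^{q-p}(X,B)=0$, up to a shift. If $h>q$, put $X'=S/(y_1,\dots,y_{h-1})$. Multiplication by $y_h$ gives an exact sequence $0\to X'\to X'\to X\to0$, again up to a shift, and the claim follows by induction on $h$.

Let $G_\bullet$ be the minimal free resolution of $M$. From $\operatorname{Hom}_S(G_\bullet,B)=\operatorname{Hom}_S(G_\bullet,S)\otimes_SB$ we get a spectral sequence
\[
\Tor^S_p\bigl(\Ext^q_S(M,S),B\bigr)\ \Longrightarrow\ \Ext_S^{q-p}(M,B).
\]
The module $\Ext_S^q(M,S)$ has codimension at least $q$. It is zero for $q>n-t$, by the Auslander-Buchsbaum formula. So every term with $q-p=1$ vanishes.
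\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
A $t$-filtered module has depth at least $t$, and so do its direct summands. For the converse we use induction on $\pd M$. If $M$ is free, take $N=0$.

Otherwise choose an exact sequence
\[
\xi\colon\quad 0\to K\to G\to M\to0
\]
with $G$ finitely generated and free. By induction there is $N_0$ such that $N_0$ and $K\oplus N_0$ are $t$-filtered. After adding the summand $N_0$ to both $K$ and $G$, we have such a sequence $\xi$ in which $K$ and $G$ are $t$-filtered.

We build a chain $K=B_0\subseteq B_1\subseteq\cdots$ whose quotients have the form $X=k[F](-a)$ with $|F|\ge t$. A class of degree zero in $\Ext^1_S(X,B_i)$ is represented by a sequence $0\to B_i\to B_{i+1}\to X\to0$, and it maps to zero in $\Ext^1_S(X,B_{i+1})$. There are countably many modules $X$, and each space $\Ext^1_S(X,B_i)_0$ has finite dimension. By a diagonal enumeration, we can therefore arrange that every such class vanishes at some later stage. Since $\Ext^1_S(X,-)$ commutes with direct limits, $B=\bigcup_iB_i$ satisfies the hypothesis of Lemma \ref{extvanish}.

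It follows that $\xi$ maps to zero in $\Ext^1_S(M,B)$, and hence in $\Ext^1_S(M,B_i)$ for some $i$. Set $N=B_i$, which is $t$-filtered. Let $E$ be the pushout of $G$ and $N$ along $K$. Then $E\cong M\oplus N$, because the pushout of $\xi$ splits. Also $G\subseteq E$ and $E/G\cong N/K$, so $E$ is $t$-filtered.
\end{proof}

\begin{cor}\label{stablyclean}
A complex $\Delta$ of dimension $d-1$ on $[n]$ is CM over $k$ if and only if there is a module $N$ such that $N$ and $k[\Delta]\oplus N$ are both $d$-shellable.
\end{cor}

\begin{proof}
Since $d$-shellable modules are $d$-filtered, one direction follows from Theorem \ref{stable}. For the other, recall from \cite{Ya00} that a squarefree module amounts to a family of finite-dimensional vector spaces $X_\sigma$, for $\sigma\subseteq[n]$, with commuting maps $X_\sigma\to X_{\sigma\cup\{i\}}$. For a finitely generated module $X$, let $\Phi(X)$ be the squarefree module that keeps the components of $X$ in squarefree degrees $\sigma$ with $|\sigma|\le d$, and the maps between them, and is zero for $|\sigma|>d$. The functor $\Phi$ is exact and additive, and it fixes $k[\Delta]$. By Theorem \ref{stable}, it is enough to show that $\Phi(k[F](-a))$ is $d$-shellable when $|F|\ge d$.

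The squarefree degrees in which $k[F](-a)$ is nonzero form either the empty family or an interval $[R,F']$ with $F'\supseteq F$. So those of $\Phi(k[F](-a))$ form either the empty family or $\{R\}\star\Sigma_{d-|R|}(F'\setminus R)$. This family is $d$-shellable by Lemma \ref{basic}. The final segments of an ordered partition into intervals $[R_i,F_i]$ define submodules, and the successive quotients are the modules $x^{R_i}k[F_i]$.
\end{proof}

\begin{remark}
A $t$-filtered module has Stanley depth at least $t$. Stanley's conjecture that Stanley depth is at least depth was disproved in \cite{DGKM}. Theorem \ref{stable} shows that it holds after adding a suitable direct summand that does not change the depth.
\end{remark}

\section{Examples}\label{examples}

We return to the minimal CM complexes listed in \cite[Section 5]{DDL}. It is observed in \cite[Remark 3.3]{DDL} that the full $2$-skeleton on six vertices is shelled over a projective plane. Our results describe the extent of this phenomenon.

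The following complexes are homotopy CM. Each of them is thus a retract of a shellable complex, and a skeleton of a simplex is shelled over it.
\begin{itemize}
\item Triangulations of the dunce hat and of Bing's house
\item Triangulated $3$-balls, including those of Rudin and Ziegler, and PL balls and spheres of any dimension
\item Constructible complexes, including the nonpartitionable complex of \cite{DGKM}
\end{itemize}

Every $2$-dimensional CM complex is $3$-completable by Theorem \ref{extend}. So any two of them are related by shelling moves followed by inverse shelling moves. The same holds for any two complexes of equal dimension that satisfy Theorem \ref{extend}(1). A triangulation of $\mathbb{RP}^2$ is completable, but it is not a retract of a shellable complex.

No shellable complex of the same dimension is shelled over any of the following, since they have dimension at least $3$ and are not simply connected.
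\begin{itemize}
\item Triangulations of $\mathbb{RP}^{2m}$ for $m\ge2$
\item Triangulations of the Poincar\'e homology sphere
\end{itemize}
The latter are CM over every field, so they answer the question of \cite{DGL} in the negative.

Lemma \ref{complete} completes a $d$-shellable complex with at most $d$ new vertices. For CM complexes the situation is very different.

\begin{cor}\label{undecidable}
There is no algorithm for either of the following problems.
\begin{enumerate}
\item[$(1)$] Decide whether a $2$-dimensional complex that is CM over every field is a retract of a shellable complex.
\item[$(2)$] Decide whether a $3$-dimensional minimal CM complex over $\mathbb Q$ is $4$-completable.
\end{enumerate}
Consequently, the least number of new vertices needed in Theorem \ref{retract} for $d=3$, or in Theorem \ref{extend} for $d=4$, is not bounded by a computable function of $|V(\Delta)|$.
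\end{cor}

\begin{proof}
By a theorem of S.~P.~Novikov \cite[\S10]{VKF74}, no algorithm decides whether a closed combinatorial $5$-manifold $W$ with the integral homology of $S^5$ is simply connected. Such a $W$ and its skeleta are CM over every field, and the links of nonempty faces of $W$ are spheres. Hence the $2$-skeleton of $W$ is homotopy CM exactly when $W$ is simply connected. This proves (1), by Theorem \ref{retract}.

Likewise, by Theorem \ref{extend}, the $3$-skeleton $\Gamma$ of $W$ is $4$-completable exactly when $W$ is simply connected. Delete facets from $\Gamma$ as long as the result is CM over $\mathbb Q$ or void. This is an effective procedure. By \cite[Lemma 3.1]{DDL}, deleting a facet from a CM complex reverses a shelling move. So we reach a complex $\Delta$ with $\Delta\up{4}\Gamma$ that is void or minimal CM. If $\Delta$ is void, then $\Gamma$ is shellable and $W$ is simply connected. Otherwise, $\Delta$ is $4$-completable if $W$ is simply connected, by transitivity, and the converse follows from Lemma \ref{basic}(4). This proves (2).

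A computable bound on the number of new vertices would reduce either problem to a finite search.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHPST} L.~Angeleri H\"ugel, D.~Posp\'{\i}\v{s}il, J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Trlifaj, \emph{Tilting, cotilting, and spectra of commutative Noetherian rings}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{Bj95} A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995.

\bibitem{BW96} A.~Bj\"orner and M.~Wachs, \emph{Shellable nonpure complexes and posets. I}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{BS26} D.~Bolognini and P.~Sentinelli, \emph{Non-extendably shellable skeleta of simplices}, arXiv:2605.24732.

\bibitem{DDL} H.~Dao, J.~Doolittle and J.~Lyle, \emph{Minimal Cohen-Macaulay simplicial complexes}, arXiv:1905.05043.

\bibitem{DT15} H.~Dao and R.~Takahashi, \emph{Classification of resolving subcategories and grade consistent functions}, Int. Math. Res. Not. (2015).

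\bibitem{DGL} J.~Doolittle, B.~Goeckner and A.~Lazar, \emph{Partition and Cohen-Macaulay extenders}, European J. Combin. 102 (2022).

\bibitem{Dr93} A.~Dress, \emph{A new algebraic criterion for shellability}, Beitr\"age Algebra Geom. 34 (1993).

\bibitem{DGKM} A.~Duval, B.~Goeckner, C.~Klivans and J.~Martin, \emph{A non-partitionable Cohen-Macaulay simplicial complex}, Adv. Math. 299 (2016).

\bibitem{ET01} P.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001).

\bibitem{GRW18} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018).

\bibitem{HV17} A.~Hatcher and K.~Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Oh26} S.~Oh, \emph{Completing shellings with $d-2$ extra vertices}, arXiv:2609.32721.

\bibitem{PB80} J.~S.~Provan and L.~Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. 5 (1980).

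\bibitem{Qu78} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).

\bibitem{Si94} R.~S.~Simon, \emph{Combinatorial properties of ``cleanness''}, J. Algebra 167 (1994).

\bibitem{VKF74} I.~A.~Volodin, V.~E.~Kuznetsov and A.~T.~Fomenko, \emph{The problem of discriminating algorithmically the standard three-dimensional sphere}, Russian Math. Surveys 29 (1974).

\bibitem{Ya00} K.~Yanagawa, \emph{Alexander duality for Stanley-Reisner rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra 225 (2000).

\bibitem{Ze64} E.~C.~Zeeman, \emph{Relative simplicial approximation}, Proc. Cambridge Philos. Soc. 60 (1964).

\end{thebibliography}

\end{document}
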